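\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmSharp}{Theorem~\ref{T:Sharp}}
\newtheorem*{thmExplicit}{Theorem~\ref{T:Explicit}}
\newtheorem*{thmGeneral}{Theorem~\ref{T:General}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{tablesymb}[theorem]{Table of Symbols}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\chgt}{\widehat{\hgt}}

\begin{document}

\title[The Fermat--Goss Equation]{The Fermat--Goss Equation over Arbitrary Curves}
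\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fermat equation attached to a rank 1 sign-normalized Drinfeld $A$-module and an ideal $\mathfrak a$, where $A$ is the ring of functions regular away from a rational point on a curve of genus $g$ over $\mathbb F_q$. For $A=\mathbb F_q[\theta]$ this equation was introduced by Goss and solved by Denis. We prove that for $q\geq 9g+9$ it has only trivial solutions over the Hilbert class field whenever $\deg\mathfrak a\geq 2$. For every $q\geq 3$ the same holds once $\deg\mathfrak a$ exceeds an explicit bound which is logarithmic in $g$. We also prove an asymptotic Fermat theorem for Drinfeld modules of any rank and characteristic, uniformly over separable extensions of bounded degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}
The Carlitz module $C$ plays the role of the multiplicative group in the arithmetic of $\F_q[\theta]$, and its division polynomials $C_a(u)$ play the role of $u^n-1$. Since Fermat's equation can be written as $y^n((x/y)^n-1)=z^n$, Goss \cite{Goss82} was led to the equations
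\[
y^{q^d}C_a(x/y)=z^{q^d}\quad\text{and}\quad y^{q^d}C_a(x/y)=z^p,
\]
where $d=\deg a$ and $p$ is the characteristic. He studied them by cyclotomic methods in the spirit of Kummer and formulated an analogue of Fermat's conjecture. Denis proved this conjecture in \cite{Denis94}, by differentiating the equation and, for $q=2$, by using the canonical height he had constructed in \cite{Denis92}. He also obtained finiteness theorems for generalizations of the equation to other modules (see \cite{Denis94} and \cite{Denis95}).

By the work of Hayes \cite{Hayes79}, cyclotomic theory extends to every global function field, with sign-normalized Drinfeld modules of rank 1 in place of the Carlitz module. Goss's equations extend with it, and one may ask whether Fermat's Last Theorem holds for them. To our knowledge no explicit range of exponents was known for general curves of positive genus. For comparison, over general totally real number fields even the asymptotic statement, for all sufficiently large prime exponents, has been proved only under additional hypotheses (see \cite{FS15}).

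We need some notation in order to state our results. Let $X/\F_q$ be a curve of genus $g$ with function field $K$, let $\infty$ be a rational point, and let $A$ be the ring of functions regular away from $\infty$. Let $\rho$ be a rank 1 sign-normalized Drinfeld $A$-module. It is defined over the Hilbert class field $H$, and it attaches to each ideal $\fa\subset A$ of degree $d\geq 1$ a monic additive polynomial $\rho_\fa$ of degree $q^d$, whose roots are the $\fa$-torsion points. The Fermat--Goss equations with exponent $\fa$ are
\begin{align}
y^{q^d}\rho_\fa(x/y)&=z^{q^d},\label{Fermat}\\
y^{q^d}\rho_\fa(x/y)&=z^p.\label{Fermatp}
\end{align}
Every solution of \eqref{Fermat} gives a solution of \eqref{Fermatp} with the same $x$ and $y$. We call a finite extension $L$ of $H$ \emph{totally real} if $\infty$ splits completely in $L/K$. Our first main theorem applies to $H$ and to every layer of its Hilbert class field tower.

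\begin{thmSharp}
Suppose that $q\geq 9g+9$, and let $L\supseteq H$ be totally real and unramified over $K$.
\begin{enumerate}
\item[(a)] If $d\geq 2$, then every solution of \eqref{Fermat} in $L$ has $xy=0$.
\item[(b)] If $d\geq 3$, or if $d=2$ and $q$ is odd, then every solution of \eqref{Fermatp} in $L$ has $xy=0$.
\end{enumerate}
\end{thmSharp}

None of the conditions on $d$ can be weakened (see \S\ref{S:Examples}). For smaller $q$ and for ramified fields we obtain an explicit bound on the exponent. It involves an integer $j\geq 1$ attached to $\rho$, which satisfies $q^j\leq q(2g+1)^2$ and which equals $1$ whenever $q\geq 4$, unless $X$ is an elliptic curve over $\F_4$ of class number one (see Proposition \ref{P:j}). Writing $g_L$ for the genus of $L$, we set
\begin{equation}\label{constants}
\gamma_L=\frac{2g_L-2}{[L:K]},\qquad \kappa=\frac{q+1}{(\sqrt q-1)^2}.
\end{equation}

\begin{thmExplicit}
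Suppose that $q\geq 3$, and let $L\supseteq H$ be totally real. If \eqref{Fermatp} has a solution in $L$ with $xy\neq 0$, then
\[
q^{d-j-1}\leq 2(d+\gamma_L+2+\kappa g).
\]
\end{thmExplicit}

For instance, when $L=H$ and $q\geq 5$, a solution with $xy\neq 0$ forces $q^{d-2}\leq 2d+14g$.

Like Denis, we begin by differentiating. If $\rho_\fa(u)=\sum r_iu^{q^i}$ is a $p$th power and $\pd$ is a derivation, then
\[
r_0\,\pd u+\sum_i(\pd r_i)u^{q^i}=0.
\]
For the Carlitz module the leading coefficient $\pd r_{d-1}$ equals $1$, and there is one infinite place, where the degrees of the $r_i$ are known. In positive genus the leading coefficient may have many zeros, and the sizes of the $r_i$ vary widely among the infinite places of $H$. We therefore avoid estimating individual coefficients. After fixing notation in \S\ref{S:Background} and reviewing Drinfeld modules in \S\ref{S:Review}, we prove in \S\ref{S:Height} a height inequality which only requires bounds for $\sum(\pd r_i)x^{q^i}$ at torsion points $x$. In \S\ref{S:Exp} we use the Riemann--Roch theorem to compute the growth of the exponential function of $\rho$, which controls the torsion points, and we average the result over the class group by means of the zeta function of $X$. The two theorems above are proved in \S\ref{S:Fermat}.

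In \S\ref{S:General} we apply the height inequality to arbitrary Drinfeld modules. Here there is no restriction on $q$, on the degree of $\infty$, on the rank or on the characteristic.

\begin{thmGeneral}
Let $\phi$ and $\phi'$ be Drinfeld $A$-modules over a global function field $F$, and suppose that not all coefficients of $\phi'$ lie in $F^p$. For each $D\geq 1$ there is a constant $d_0$ with the following property. If $\psi:\phi\to\phi'$ is an isogeny over $F$ with $\deg_\tau\psi\geq d_0$, and if $L/F$ is separable of degree at most $D$, then every $u\in L$ with $\psi(u)\in L^p$ is a torsion point.
\end{thmGeneral}

We conclude with examples in \S\ref{S:Examples}.

\begin{remark}
Our solution over $H$ covers all exponents only when $q\geq 9g+9$. For $3\leq q<9g+9$ we leave undecided the finitely many ideals allowed by Theorem \ref{T:Explicit}. For $q=2$, and for $\deg\infty>1$, we prove only the asymptotic statement of Corollary \ref{C:Hayes}.
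\end{remark}

\section{Background and notation}\label{S:Background}
Let $q$ be a power of the prime $p$, let $X$ be a smooth projective geometrically connected curve over $\F_q$, and let $\infty$ be a closed point of $X$. All logarithms are taken to base $q$, and $\log^+=\max(0,\log)$.

\begin{tablesymb} The following notation is fixed throughout.

\smallskip
\begin{tabular}{ll}
$g$, $K$ & the genus and the function field of $X$\\
$A$ & the ring of functions on $X$ regular away from $\infty$\\
$h$ & the class number of $A$\\
$\deg\fa$ & $\dim_{\F_q}A/\fa$, extended additively to fractional ideals\\
$K_\infty$ & the completion of $K$ at $\infty$\\
$\C_\infty$ & the completed algebraic closure of $K_\infty$\\
$F[\tau]$ & twisted polynomials over a field $F$, with $\tau c=c^q\tau$\\
$\alpha_0$ & the constant coefficient of $\alpha\in F[\tau]$
\end{tabular}
\end{tablesymb}

Let $F\supset\F_q$ be a global function field. For a place $v$ of $F$ we put $|x|_v=q^{-\deg(v)\ord_v(x)}$, with degrees taken over $\F_q$, so that the product formula holds. We extend $|\cdot|_v$ to the completed algebraic closure $\C_v$ of $F_v$, and we embed $\overline F$ in $\C_v$. The height
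\[
\hgt_F(x)=\sum_v\log^+|x|_v
\]
of $x\in F^\times$ is the degree of its divisor of poles, and hence also of its divisor of zeros.

Let $\pd$ denote differentiation with respect to a fixed element of $F\setminus F^p$. It vanishes on $p$th powers, it extends continuously to each $F_v$, and it extends uniquely to separable algebraic extensions of $F$ and of $F_v$. If $\pi_v$ is a uniformizer at $v$, then $\pd=(\pd\pi_v)\,d/d\pi_v$ on $F_v$. Setting $c_v=|\pd\pi_v|_v$, we obtain for $x\in F_v$
\begin{equation}\label{derivbound}
|\pd x|_v\leq c_v\max(1,|x|_v)^2\quad\text{and}\quad |\pd x|_v\leq q^{\deg v}c_v|x|_v.
\end{equation}
We have $c_v=1$ for almost all $v$. The sum of the $\log c_v$ is the degree of a canonical divisor, so if $F$ has constant field $\F_q$ and genus $g_F$, then
\begin{equation}\label{canonical}
\sum_v\log c_v=2g_F-2.
\end{equation}

For $\alpha=\sum\alpha_i\tau^i\in F[\tau]$ we write $\pd\alpha=\sum(\pd\alpha_i)\tau^i$. Since $\pd$ vanishes on $q$th powers,
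\begin{equation}\label{Leibniz}
\pd(\alpha(x))=(\pd\alpha)(x)+\alpha_0\,\pd x,\qquad \pd(\alpha\beta)=(\pd\alpha)\beta+\alpha_0\,\pd\beta.
\end{equation}

\section{Review of canonical heights and sign-normalized Drinfeld modules}\label{S:Review}
A Drinfeld $A$-module over $F$ is an $\F_q$-algebra homomorphism $\phi:A\to F[\tau]$ whose image is not contained in $F$. An isogeny $\phi\to\phi'$ is a nonzero $\psi\in F[\tau]$ with $\psi\phi_a=\phi'_a\psi$ for all $a\in A$. The isogenies together with $0$ form a finitely generated $A$-module $\Hom(\phi,\phi')$, and the set $\phi_{\mathrm{tor}}\subset\overline F$ of torsion points is infinite (see \cite[Ch.~4]{Goss}).

Fix a nonconstant $t\in A$ and let $n=\deg_\tau\phi_t\geq 1$. The local and global canonical heights are
\[
G_v(x)=\lim_{m\to\infty}q^{-nm}\log^+|\phi_{t^m}(x)|_v\quad(x\in\C_v),\qquad \chgt_F(u)=\sum_vG_v(u)\quad (u\in F).
\]

\begin{proposition}[see \cite{Denis92} and \cite{Poonen95}]\label{P:Heights}
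These limits exist and have the following properties.
\begin{enumerate}
\item[(a)] We have $G_v(x+y)\leq\max(G_v(x),G_v(y))$ and $G_v(cx)=G_v(x)$ for $c\in\F_q^\times$, and $G_v$ vanishes on $\phi_{\mathrm{tor}}$.
\item[(b)] The function $G_v-\log^+|\cdot|_v$ is bounded on $\C_v$. It is zero if $\phi_t$ has $v$-integral coefficients and its leading coefficient is a unit at $v$.
\item[(c)] We have $\chgt_F(u)=0$ if and only if $u$ is torsion.
\end{enumerate}
\end{proposition}

Thus $\phi_{\mathrm{tor}}$ is bounded at every place and integral at almost every place. For $\delta\in F[\tau]$ we may therefore define
\[
\|\delta\|_v=\sup_{x\in\phi_{\mathrm{tor}}}|\delta(x)|_v.
\]

For the rest of this section, and in \S\ref{S:Exp} and \S\ref{S:Fermat}, we assume that $\deg\infty=1$. We write $|\cdot|$ for the absolute value of $\C_\infty$ and $\deg x=\log|x|$ for $x\in K_\infty$. For a discrete $\F_q$-subspace $I\subset K_\infty$ we put
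\[
e_I(Z)=Z\prod_{0\neq x\in I}(1-Z/x)\in K_\infty[[Z]].
\]
The Hilbert class field $H$ is the maximal unramified abelian extension of $K$ in which $\infty$ splits completely, and $[H:K]=h$. Let $B$ be the integral closure of $A$ in $H$, and let $\rho$ be a rank 1 sign-normalized Drinfeld $A$-module.

\begin{proposition}[Hayes \cite{Hayes79}; see also {\cite[Ch.~7]{Goss}}]\label{P:Hayes}
The module $\rho$ has the following properties.
\begin{enumerate}
\item[(a)] For $0\neq a\in A$, the polynomial $\rho_a$ lies in $B[\tau]$. Its constant coefficient is $a$ and its leading coefficient lies in $\F_q^\times$.
\item[(b)] For an ideal $\fa$ of degree $d$, the monic polynomial
\[
\rho_\fa=r_0+r_1\tau+\dots+r_{d-1}\tau^{d-1}+\tau^d
\]
whose roots are the $\fa$-torsion points lies in $B[\tau]$. It is an isogeny from $\rho$ to a Galois conjugate $\rho'$ of $\rho$.
\item[(c)] At each place $v\mid\infty$ of $H$, the period lattice of $\rho$ over $H_v=K_\infty$ has the form $\xi_vI_v$, with $\xi_v\in\C_\infty^\times$ and $I_v$ a fractional ideal. As $v$ varies, $I_v$ runs once through the ideal classes of $A$.
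\end{enumerate}
\end{proposition}

If the lattice at $v$ is $\xi I$, then $\xi e_I(aZ)=\rho_a(\xi e_I(Z))$, the torsion points form the set $\xi e_I(K)$, and the $\fa$-torsion points form the set $\xi e_I(\fa^{-1}I)$. Since $\rho_\fa(\exp_\rho(Z))=\exp_{\rho'}(r_0Z)$, the lattice of $\rho'$ at $v$ is
\begin{equation}\label{targetlattice}
\xi'I',\qquad\text{where }\xi'=r_0\xi\text{ and } I'=\fa^{-1}I.
\end{equation}

\section{A height inequality and derivatives of isogenies}\label{S:Height}
In this section $\phi$ is any Drinfeld module over a global function field $F$. The following inequality is the basis for all of our results.

\begin{theorem}\label{T:Height}
Let $\delta\in F[\tau]$ have $\tau$-degree $k\geq 1$, and let $u\in F$. Then
\[
(q-1)q^{k-1}\,\chgt_F(u)\leq\sum_v\log\max\bigl(\|\delta\|_v,|\delta(u)|_v\bigr).
\]
\end{theorem}

The proof rests on a local lemma. It is a one-sided form of the dynamical Mahler formula (compare \cite{PST05}), and we give a direct argument.

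\begin{lemma}\label{L:Mahler}
Let $b$ be the leading coefficient of $\phi_t$, and let $P(Z)=\prod_{i=1}^N(Z-\beta_i)$ with $\beta_i\in\C_v$. Then
\[
\sum_{i=1}^NG_v(\beta_i)\leq\frac{N\log|b|_v}{q^n-1}+\log\sup_{x\in\phi_{\mathrm{tor}}}|P(x)|_v.
\]
\end{lemma}

\begin{proof}
Choose $N+1$ distinct torsion points, and let $c>0$ be the least distance between two of them. Any element of $\C_v$ lies at distance less than $c$ from at most one of these points. Hence for each $m$ we can pick one of them, say $y_m$, such that $|\phi_{t^m}(\beta_i)-y_m|_v\geq c$ for all $i$. As the $y_m$ are bounded,
\[
\lim_{m\to\infty}q^{-nm}\log|\phi_{t^m}(\beta_i)-y_m|_v=G_v(\beta_i).
\]
The leading coefficient of $\phi_{t^m}$ is $b^{(q^{nm}-1)/(q^n-1)}$. Computing the resultant of $P$ and $\phi_{t^m}(Z)-y_m$ in two ways gives
\[
\prod_{i=1}^N|\phi_{t^m}(\beta_i)-y_m|_v=|b|_v^{N(q^{nm}-1)/(q^n-1)}\prod_x|P(x)|_v,
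\]
where $x$ runs over the $q^{nm}$ roots of $\phi_{t^m}(Z)-y_m$, counted with multiplicity. These roots are torsion points. We take logarithms, divide by $q^{nm}$ and let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Height}]
Let $\eta$ be the leading coefficient of $\delta$, and set $P(Z)=(\delta(Z)-\delta(u))/\eta$. The roots of $P$ form the coset $u+W$ of the $\F_q$-vector space $W=\ker\delta$, and they all have the same multiplicity.

Fix $v$ and suppose that $G_v(u)>0$. By Proposition \ref{P:Heights}(a), the set $W'=\{w\in W: G_v(w)<G_v(u)\}$ is a subspace, and the roots $\beta$ with $G_v(\beta)<G_v(u)$ form either the empty set or a coset of $W'$. In the second case $W'\neq W$, because $u$ is not such a root. Thus at least $(q-1)q^{k-1}$ of the $q^k$ roots, counted with multiplicity, satisfy $G_v(\beta)\geq G_v(u)$. This is also true when $G_v(u)=0$. Lemma \ref{L:Mahler} now gives
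\[
(q-1)q^{k-1}G_v(u)\leq\frac{q^k\log|b|_v}{q^n-1}-\log|\eta|_v+\log\max\bigl(\|\delta\|_v,|\delta(u)|_v\bigr).
\]
For almost all $v$ the first two terms on the right vanish and the third is at most $0$, so that it vanishes as well. We sum over $v$ and apply the product formula to $b$ and $\eta$.
\end{proof}

We will apply Theorem \ref{T:Height} to the derivative of an isogeny, so we need the degree of that derivative.

\begin{lemma}\label{L:Degree}
Let $\psi:\phi\to\phi'$ be an isogeny of $\tau$-degree $d$. Suppose that $\pd\phi'_t$ is nonzero of $\tau$-degree $n-j$, and that $d+n-j>\deg_\tau\pd\phi_t$. Then $\pd\psi$ is nonzero of $\tau$-degree $d-j$.
\end{lemma}

\begin{proof}
Let $\theta$ be the constant coefficient of $\phi'_t$. Applying \eqref{Leibniz} to $\psi\phi_t=\phi'_t\psi$, we find
\[
(\pd\psi)\phi_t-\theta\,\pd\psi=(\pd\phi'_t)\psi-\psi_0\,\pd\phi_t.
\]
The right side is nonzero of degree $d+n-j$. Hence $\pd\psi\neq 0$, and the left side has degree $\deg_\tau\pd\psi+n$.
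\end{proof}

\section{Growth of the exponential function}\label{S:Exp}
We return to the sign-normalized module $\rho$. For a fractional ideal $I$ and $m\in\Z$, define
\[
\ell_I(m)=\dim_{\F_q}\{x\in I:\deg x\leq m\},\qquad \chi_I(m)=m-\deg I+1-g.
\]
The function $\ell_I$ increases in steps of $0$ or $1$. By the Riemann--Roch theorem $\ell_I(m)\geq\max(0,\chi_I(m))$, with equality for $|m|$ large. We measure the failure of equality by the non-negative integer
\[
s(I)=\sum_{m\in\Z}\Bigl(q^{\ell_I(m)}-\max\bigl(1,q^{\chi_I(m)}\bigr)\Bigr),
\]
which depends only on the class of $I$. Note that $s(I)=0$ if and only if $\ell_I(m)=0$ for the integer $m$ with $\chi_I(m)=0$.

Part (a) of the next proposition is a form of the known formula for the absolute value of the period (compare \cite[Ch.~IV]{Gekeler86}).

\begin{proposition}\label{P:Exp}
Let $\xi I$ be the period lattice of $\rho$, or of one of its conjugates, at an infinite place.
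\begin{enumerate}
\item[(a)] We have $\xi^{q-1}\in K_\infty$ and $\log|\xi|=\chi_I(0)+\frac1{q-1}-s(I)$.
\item[(b)] Every torsion point $x$ lies in $\xi K_\infty$ and satisfies $\log|x|\leq\frac{1+s(I)}{q-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $\xi^{-1}\rho\xi$ has lattice $I$, so its coefficients lie in $K_\infty$. Looking at leading coefficients, we see that $\xi^{q^{\deg a}-1}\in K_\infty$ for all nonzero $a\in A$. Since $A$ has elements of two consecutive degrees, $\xi^{q-1}\in K_\infty$.

Let $M(m)=\log\sup_{|Z|\leq q^m}|\xi e_I(Z)|$. The supremum norm on a disk is multiplicative, so
\[
M(m)=\log|\xi|+m+\sum_{0\neq x\in I}\max(0,m-\deg x),
\]
and therefore $M(m+1)-M(m)=q^{\ell_I(m)}$. It follows that $M(m)-q^{\chi_I(m)}/(q-1)$ equals a constant $c$ for large $m$. Let $a\in A$ be nonconstant. Because the leading coefficient of $\rho_a$ has absolute value $1$, the functional equation gives $M(m+\deg a)=q^{\deg a}M(m)$ for large $m$. Thus $c=q^{\deg a}c$, and $c=0$.

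Define $M_0(i)=q^i/(q-1)$ for $i\geq 0$ and $M_0(i)=i+1/(q-1)$ for $i\leq 0$. Then $M_0(i+1)-M_0(i)=\max(1,q^i)$, and comparing increments yields
\begin{equation}\label{growth}
M(m)=M_0(\chi_I(m))-\sum_{i\geq m}\Bigl(q^{\ell_I(i)}-\max\bigl(1,q^{\chi_I(i)}\bigr)\Bigr).
\end{equation}
For very negative $m$ we have $M(m)=\log|\xi|+m$, which proves (a).

The torsion points are the elements of $\xi e_I(K)\subset\xi K_\infty$. Let $m_0$ be the least integer with $\ell_I(m_0)=\chi_I(m_0)$, and put $i_0=\chi_I(m_0)\geq 0$. Then $\ell_I(m)=\chi_I(m)$ for all $m\geq m_0$, so $I$ has elements of every degree greater than $m_0$. Hence each element of $K_\infty$ is congruent modulo $I$ to an element of degree at most $m_0$. By \eqref{growth}, every torsion point satisfies $\log|x|\leq M(m_0)=q^{i_0}/(q-1)$. For $m<m_0$ we have $\ell_I(m)\geq\chi_I(m)+1$, and so
\[
s(I)\geq\sum_{i=0}^{i_0-1}(q^{i+1}-q^i)=q^{i_0}-1.
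\]
This proves (b).
\end{proof}

Applying part (a) to both $\rho$ and $\rho'$ and using \eqref{targetlattice}, we obtain
\begin{equation}\label{r0}
\log|r_0|=d+s(I)-s(I').
\end{equation}

An individual $s(I)$ can be exponentially large in $g$, but its mean is small. The next proposition restates in our notation a class number formula of Lachaud and Martin-Deschamps \cite{LMD90} and an estimate used by Ballet and Le Brigand \cite{BLB06} to find non-special divisors. We include the short proof.

\begin{proposition}\label{P:Average}
As $I$ runs over the ideal classes of $A$, the following hold.
\begin{enumerate}
\item[(a)] The mean of $s(I)$ is at most $g(q-1)/(\sqrt q-1)^2$.
\item[(b)] The proportion of classes with $s(I)\neq 0$ is at most $1/(\sqrt q-1)^2$, and the inequality is strict if $g\geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Pairs consisting of an ideal class and an integer $m$ correspond bijectively to divisor classes $E$ on $X$, in such a way that $\ell_I(m)=\ell(E)$ and $\chi_I(m)=\deg E+1-g$. Consider the polynomial with non-negative coefficients
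\[
S(T)=\sum_E\bigl(q^{\ell(E)}-\max(1,q^{\deg E+1-g})\bigr)T^{\deg E}.
\]
The zeta function of $X$ is
\[
\sum_E\frac{q^{\ell(E)}-1}{q-1}T^{\deg E}=\frac{P_X(T)}{(1-T)(1-qT)},\qquad P_X(T)=\prod_{i=1}^g(1-a_iT+qT^2),
\]
where $P_X(1)=h$ and, by Weil's theorem, the $a_i$ are real with $|a_i|\leq 2\sqrt q$. There are $h$ classes of each degree, so summing geometric series gives
\[
S(T)=(q-1)\frac{P_X(T)-hT^g}{(1-T)(1-qT)}.
\]
The mean of $s(I)$ is therefore
\[
\frac{S(1)}h=\frac{P_X'(1)}{P_X(1)}-g=\sum_{i=1}^g\frac{q-1}{q+1-a_i},
\]
which proves (a). At $T=q^{-1/2}$ we have $P_X(T)\geq 0$ and $(1-T)(1-qT)=-(\sqrt q-1)^2T$, so
\[
S(T)\leq\frac{(q-1)hT^{g-1}}{(\sqrt q-1)^2}.
\]
Each ideal class with $s(I)\neq 0$ contributes at least $q-1$ to the coefficient of $T^{g-1}$ in $S$. If $g\geq 2$, then $S$ has in addition the constant term $q-1$. This proves (b).
\end{proof}

At a place where $s(I')=0$ we can extract exact information about the coefficients of $\rho_\fa$.

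\begin{lemma}\label{L:Factor}
Fix an infinite place, and let $I$ and $I'$ be as in \eqref{targetlattice}. Suppose that $s(I')=0$, and that a nonzero element $\omega\in I'$ of least degree does not lie in $I$. Then
\[
\rho_\fa=(\tau-w)N
\]
for some monic $N\in K_\infty[\tau]$ and some $w\in K_\infty$ with $\deg w=1$.
\end{lemma}

\begin{proof}
Choose an $\F_q$-hyperplane $J\subset I'$ which contains $I$ but not $\omega$. The elements of $I'$ of degree at most $\deg\omega$ form the line $\F_q\omega$. Hence every nonzero element of $J$ has degree greater than $\deg\omega$, and $|e_J(\omega)|=|\omega|$.

Let $N$ be the monic additive polynomial whose roots are the $q^{d-1}$ elements of $\xi e_I(J)$, and put $w=N(\xi e_I(\omega))^{q-1}$. Since $\xi^{q-1}\in K_\infty$, both $w$ and the coefficients of $N$ lie in $K_\infty$. The polynomial $(\tau-w)N$ is monic of $\tau$-degree $d$ and vanishes on $\xi e_I(I')$, so it equals $\rho_\fa$. In particular $r_0=-wN_0$.

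Comparing zeros and linear terms gives $N(\xi e_I(Z))=N_0\xi e_J(Z)$. Thus $|w|=|N_0\xi\omega|^{q-1}$, or equivalently $|w|^q=|\xi'\omega|^{q-1}$. Because $s(I')=0$ we have $\chi_{I'}(\deg\omega)=1$, and Proposition \ref{P:Exp}(a) gives
\[
\log|\xi'\omega|=\chi_{I'}(\deg\omega)+\frac1{q-1}=\frac q{q-1}.
\]
Hence $|w|=q$.
\end{proof}

Until the end of \S\ref{S:Fermat} we choose $t\in A\setminus K^p$ and take $\pd=d/dt$.

\begin{proposition}\label{P:j}
There is an integer $j\geq 1$ such that $\pd\rho_\fa$ is nonzero of $\tau$-degree $\deg\fa-j$ for every ideal $\fa$ of positive degree. It satisfies $q^j\leq q(2g+1)^2$. If $q\geq 4$, then $j=1$, except possibly when $q=4$ and $g=h=1$.
\end{proposition}

\begin{proof}
The polynomial $\rho_t$ has constant coefficient $t$ and leading coefficient in $\F_q^\times$. Thus $\pd\rho_t$ is nonzero, of degree $n-j$ for some $j\geq 1$. As $\pd$ commutes with the Galois group of $H/K$, the degree of $\pd\rho'_t$ is also $n-j$. The first statement now follows from Lemma \ref{L:Degree}.

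In particular, $j$ is at most the degree of any maximal ideal. Let $m\geq 1$ be least with $q^m\geq(2g+1)^2$. By Weil's bound, $X$ has a point other than $\infty$ over $\F_{q^m}$. Hence $q^j\leq q^m\leq q(2g+1)^2$.

Suppose next that $s(I_v)=0$ for some $v$, and take $\fa=(t)$. Then $I'=t^{-1}I_v$, and the hypotheses of Lemma \ref{L:Factor} hold at $v$. The lemma shows that $r_{d-1}+w$ is a $q$th power in $K_\infty$. Since $\deg w=1$, we get $\pd r_{d-1}=-\pd w\neq 0$, and so $j=1$. By Propositions \ref{P:Hayes}(c) and \ref{P:Average}, such a place exists if $g=0$, if $q\geq 5$, or if $q=4$ and $g\geq 2$. If $g=1$ and $h>1$, it exists because a nontrivial divisor class of degree $0$ is not effective.
\end{proof}

\section{The Fermat--Goss equation}\label{S:Fermat}
Let $L\supseteq H$ be totally real. Then $L/K$ is separable, the constant field of $L$ is $\F_q$, and $L$ has $[L:K]$ infinite places, each with completion $K_\infty$. For such a place $v$ we write $\xi_vI_v$ for the lattice of $\rho$, and we set
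\[
s_v=s(I_v),\qquad s'_v=s(\fa^{-1}I_v).
\]
Both $I_v$ and $\fa^{-1}I_v$ meet every ideal class exactly $[L:H]$ times, so Proposition \ref{P:Average} applies to averages over $v$. A solution of \eqref{Fermatp} with $xy\neq 0$ gives an element $u=x/y\in L^\times$ for which $\rho_\fa(u)$ is a $p$th power in $L$. For a solution of \eqref{Fermat}, it is even a $q^d$th power. Recall the constants $\gamma_L$ and $\kappa$ from \eqref{constants}.

\begin{theorem}\label{T:Explicit}
Suppose that $q\geq 3$, and let $L\supseteq H$ be totally real. If \eqref{Fermatp} has a solution in $L$ with $xy\neq 0$, then
\[
q^{d-j-1}\leq 2(d+\gamma_L+2+\kappa g).
\]
\end{theorem}

For the proof we bound the canonical height of $u$ from above and from below. At a finite place we have $G_v(u)=\log^+|u|_v$, by Propositions \ref{P:Heights}(b) and \ref{P:Hayes}(a). At an infinite place we use
\begin{equation}\label{product}
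|\rho_{t^m}(u)|_v=\prod_{\rho_{t^m}(x)=0}|u-x|_v.
\end{equation}
If $\log|u|_v$ exceeds the bound in Proposition \ref{P:Exp}(b), then \eqref{product} gives $G_v(u)=\log|u|_v$. So in all cases
\begin{equation}\label{naive}
\log^+|u|_v\leq G_v(u)+\frac{1+s_v}{q-1}\qquad(v\mid\infty).
\end{equation}

\begin{proposition}\label{P:Upper}
Suppose that $k=d-j\geq 1$, and that $u\in L$ satisfies $\rho_\fa(u)\in L^p$. Then
\[
\bigl((q-1)q^{k-1}-2\bigr)\frac{\chgt_L(u)}{[L:K]}\leq\gamma_L+d+1+\frac1{q-1}+\kappa g.
\]
\end{proposition}

\begin{proof}
Put $\delta=\pd\rho_\fa$, which has $\tau$-degree $k$ by Proposition \ref{P:j}. By \eqref{Leibniz}, the hypothesis gives $\delta(u)=-r_0\,\pd u$. We estimate the terms
\[
T_v=\log\max\bigl(\|\delta\|_v,|\delta(u)|_v\bigr)
\]
of Theorem \ref{T:Height}. If $v$ is finite, then the $r_i$ and the torsion points are integral at $v$, and the first inequality in \eqref{derivbound} gives
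\begin{equation}\label{finite}
T_v\leq\log c_v+2G_v(u).
\end{equation}

Let $v$ be infinite. The extension $K_\infty(\xi_v)/K_\infty$ is separable by Proposition \ref{P:Exp}(a), so $\pd$ extends to it. A nonzero $x\in\xi_vK_\infty$ has $x^{q-1}\in K_\infty$ and $\pd x/x=-\pd(x^{q-1})/x^{q-1}$. Hence the inequality $|\pd x|_v\leq qc_v|x|_v$ from \eqref{derivbound} holds on $\xi_vK_\infty$ as well as on $K_\infty$. For a torsion point $x$ of $\rho$ we have
\[
\delta(x)=\pd(\rho_\fa(x))-r_0\,\pd x,
\]
where $\rho_\fa(x)\in\xi_vK_\infty$ is a torsion point of $\rho'$. By \eqref{r0} we have $\log|r_0|_v\leq d+s_v$, so Proposition \ref{P:Exp}(b) yields
\[
\log\|\delta\|_v\leq\log c_v+1+\max\Bigl(\frac{1+s'_v}{q-1},\ d+s_v+\frac{1+s_v}{q-1}\Bigr).
\]
Likewise, by \eqref{naive},
\[
\log|\delta(u)|_v\leq\log c_v+1+d+s_v+\frac{1+s_v}{q-1}+G_v(u).
\]
Together these give
\begin{equation}\label{infinite}
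T_v\leq\log c_v+G_v(u)+d+1+\frac1{q-1}+\frac{qs_v+s'_v}{q-1}.
\end{equation}
By Proposition \ref{P:Average}(a), the mean of the last term over the infinite places is at most $\kappa g$. Summing \eqref{finite} and \eqref{infinite} and using \eqref{canonical}, we find
\[
\sum_vT_v\leq 2\,\chgt_L(u)+[L:K]\Bigl(\gamma_L+d+1+\frac1{q-1}+\kappa g\Bigr).
\]
The proposition follows from Theorem \ref{T:Height}.
\end{proof}

The lower bound is an analogue of Schinzel's theorem on totally real numbers \cite{Schinzel73}. Its proof follows the pattern of H\"ohn and Skoruppa \cite{HS93}.

\begin{lemma}\label{L:Lower}
If $q\geq 3$, then every $u\in L^\times$ satisfies $\chgt_L(u)\geq[L:K]/(2(q-1))$.
\end{lemma}

\begin{proof}
Let $v$ be infinite. We have $\log|u|_v\in\Z$, whereas $\log|x|_v\in\frac1{q-1}+\Z$ for each nonzero torsion point $x$, by Proposition \ref{P:Exp}. Since $q\geq 3$, these two numbers differ by at least $1/(q-1)$. Hence
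\[
\log|u-x|_v=\max(\log|u|_v,\log|x|_v)\geq\frac12\Bigl(\log|u|_v+\log|x|_v+\frac1{q-1}\Bigr).
\]
The product of the nonzero roots of $\rho_{t^m}$ has absolute value $|t|^m\geq 1$. So \eqref{product} gives
\[
\log|\rho_{t^m}(u)|_v\geq\log|u|_v+\frac{q^{nm}-1}2\Bigl(\log|u|_v+\frac1{q-1}\Bigr),
\]
and in the limit $G_v(u)\geq\frac12\log|u|_v+\frac1{2(q-1)}$. At a finite place $G_v(u)=\log^+|u|_v\geq\frac12\log|u|_v$. We sum over all places and apply the product formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Explicit}]
Put $k=d-j\geq 0$. If $k=0$, the inequality holds because $\gamma_L\geq-2$. If $k\geq 1$, then $(q-1)q^{k-1}-2\geq 0$, and Proposition \ref{P:Upper} and Lemma \ref{L:Lower} give
\[
\frac{q^{k-1}}2\leq\gamma_L+d+1+\frac2{q-1}+\kappa g.
\]
The theorem follows since $2/(q-1)\leq 1$.
\end{proof}

When $q$ is large compared with $g$, we can treat every exponent.

\begin{theorem}\label{T:Sharp}
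Suppose that $q\geq 9g+9$, and let $L\supseteq H$ be totally real and unramified over $K$.
\begin{enumerate}
\item[(a)] If $d\geq 2$, then every solution of \eqref{Fermat} in $L$ has $xy=0$.
\item[(b)] If $d\geq 3$, or if $d=2$ and $q$ is odd, then every solution of \eqref{Fermatp} in $L$ has $xy=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $q\geq 9$, we have $j=1$ and $\kappa\leq 5/2$, and also
\begin{equation}\label{sqrtq}
(\sqrt q-1)^2\geq 4q/9\geq 4(g+1).
\end{equation}
By the Riemann--Hurwitz formula, $\gamma_L=2g-2$. Theorem \ref{T:Explicit} shows that a solution with $xy\neq 0$ forces $q^{d-2}\leq 2d+9g$. For $d\geq 3$ this is impossible, because
\[
q^{d-2}\geq(d-2)q\geq 9(d-2)+9g>2d+9g.
\]

It remains to treat $d=2$. Let $u\in L^\times$, and suppose either that $\rho_\fa(u)$ is a $q^2$th power, or that it is a $p$th power and $p$ is odd. Proposition \ref{P:Upper} gives
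\[
\frac{\chgt_L(u)}{[L:K]}\leq\frac{9g/2+9/8}{q-3}<\frac12.
\]
By \eqref{naive}, Proposition \ref{P:Average}(a) and \eqref{sqrtq}, we deduce
\begin{equation}\label{small}
\frac{\hgt_L(u)}{[L:K]}<\frac12+\frac1{q-1}+\frac g{(\sqrt q-1)^2}\leq\frac12+\frac{g+1}{(\sqrt q-1)^2}\leq\frac34.
\end{equation}

Call an infinite place $v$ good if $s_v=s'_v=0$. If $g=0$, all infinite places are good. If $g\geq 1$, then by Proposition \ref{P:Average}(b) and \eqref{sqrtq} the proportion which are not good is at most $2/(4(g+1))\leq 1/4$. We claim that $u$ vanishes at every good place. This gives $\hgt_L(u)\geq\frac34[L:K]$, contradicting \eqref{small}.

Let $v$ be good, and let $\omega$ be a nonzero element of $I'=\fa^{-1}I_v$ of least degree. Then $\chi_{I'}(\deg\omega)=1$, so $\chi_{I_v}(\deg\omega)=-1$ and $\ell_{I_v}(\deg\omega)=0$. Thus $\omega\notin I_v$, and Lemma \ref{L:Factor} gives $\rho_\fa=(\tau-w)(\tau+\nu)$ with $w,\nu\in K_\infty$ and $\deg w=1$. By \eqref{r0} we have $\deg r_0=2$, and since $r_0=-w\nu$ we get $\deg\nu=1$. Now
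\begin{equation}\label{degreetwo}
\rho_\fa(u)=(u^q+\nu u)^q+(r_0u-wu^q),
\end{equation}
so $r_0u-wu^q$ is a $p$th power in $L_v=K_\infty$. If $\deg u\geq 1$, this element has degree $q\deg u+1$, which is prime to $p$. This is impossible. If $\deg u=0$, it has degree $2$, so $p=2$. But then \eqref{degreetwo} shows that $\rho_\fa(u)$ has degree $q$, so it is not a $q^2$th power, and both of our alternatives are excluded. Hence $\deg u<0$, as claimed.
\end{proof}

\section{Implications for arbitrary Drinfeld modules}\label{S:General}
In this section $\infty$ has arbitrary degree, and Drinfeld modules have arbitrary rank and characteristic.

\begin{theorem}\label{T:General}
Let $\phi$ and $\phi'$ be Drinfeld $A$-modules over a global function field $F$, and suppose that not all coefficients of $\phi'$ lie in $F^p$. For each $D\geq 1$ there is a constant $d_0$ with the following property. If $\psi:\phi\to\phi'$ is an isogeny over $F$ with $\deg_\tau\psi\geq d_0$, and if $L/F$ is separable of degree at most $D$, then every $u\in L$ with $\psi(u)\in L^p$ is a torsion point.
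\end{theorem}

We may assume that $\phi$ and $\phi'$ are isogenous. We fix a derivation $\pd$ of $F$ as in \S\ref{S:Background}. Its kernel is $F^p$, so we can choose $t\in A$ with $\pd\phi'_t\neq 0$. The following lemma takes the place of the analytic estimates of \S\ref{S:Exp}.

\begin{lemma}\label{L:Growth}
There are constants $M_v\geq 1$, equal to $1$ for almost all places $v$ of $F$, such that every isogeny $\psi:\phi\to\phi'$ of $\tau$-degree $d$ satisfies
\[
\max\bigl(\|\pd\psi\|_v,|\psi_0|_v\bigr)\leq M_v^{d+1}.
\]
\end{lemma}

\begin{proof}
The module $\mathcal H=\Hom(\phi,\phi')$ is finitely generated over $A$, so $\mathcal H/t^m\mathcal H$ is finite for each $m$. Nonzero elements of $t^m\mathcal H$ have degree at least $nm$. Hence $\mathcal H$ has only finitely many elements of degree below any given bound. Choose $d_1$ so that the finite set $\Sigma$ of elements of degree at most $d_1$ surjects onto $\mathcal H/t\mathcal H$.

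Let $\theta$ be the constant coefficient of $\phi'_t$. We define $M_v$ to be the maximum of
\[
1,\qquad |\theta|_v,\qquad \sup_{x\in\phi'_{\mathrm{tor}}}|(\pd\phi'_t)(x)|_v,\qquad \max_{\sigma\in\Sigma}\|\pd\sigma\|_v,\qquad \max_{\sigma\in\Sigma}|\sigma_0|_v.
\]
Then $M_v=1$ for almost all $v$, and the lemma holds for $\psi\in\Sigma$. Any other $\psi$ can be written as $\psi=\phi'_t\alpha+\sigma$, with $\sigma\in\Sigma$ and with $\alpha\in\mathcal H$ of degree $d-n$. By \eqref{Leibniz},
\[
\pd\psi=(\pd\phi'_t)\alpha+\theta\,\pd\alpha+\pd\sigma,\qquad \psi_0=\theta\alpha_0+\sigma_0.
\]
Since $\alpha$ maps $\phi_{\mathrm{tor}}$ into $\phi'_{\mathrm{tor}}$, the lemma follows by induction on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:General}]
For $x$ in a finite extension $L$ of $F$, put $\hgt(x)=\hgt_L(x)/[L:F]$ and $\chgt(x)=\chgt_L(x)/[L:F]$. These do not depend on $L$, and their difference is bounded on $\overline F$ by Proposition \ref{P:Heights}(b). The constants $C_i$ below depend only on $\phi$, $\phi'$, $F$, $D$ and the choices of $\pd$ and $t$.

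Let $\psi$ have degree $d>n$. By Lemma \ref{L:Degree}, the polynomial $\delta=\pd\psi$ has degree $k\geq d-n\geq 1$. If $\psi(u)\in L^p$, then $\delta(u)=-\psi_0\,\pd u$. Theorem \ref{T:Height}, applied over $L$, and Lemma \ref{L:Growth} give
\begin{equation}\label{generalbound}
(q-1)q^{d-n-1}\,\chgt(u)\leq C_1(d+1)+\hgt(\pd u),\qquad C_1=\sum_v\log M_v.
\end{equation}

Let $f(Z)=\sum f_iZ^i$ be the minimal polynomial of $u$ over $F$. It is separable of degree at most $D$, and its coefficients satisfy $\hgt(f_i)\leq D\hgt(u)$. By \eqref{derivbound} we have $\hgt(\pd f_i)\leq 2\hgt(f_i)+C_2$. From the formula
\[
\pd u=-\frac{\sum_i(\pd f_i)u^i}{\sum_i if_iu^{i-1}}
\]
and the subadditivity of the height under sums, products and quotients, we obtain $\hgt(\pd u)\leq C_3(\chgt(u)+1)$. Substituting this into \eqref{generalbound} yields
\[
\bigl((q-1)q^{d-n-1}-C_3\bigr)\chgt(u)\leq C_1(d+1)+C_3.
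\]
Thus $\chgt(u)$ is bounded by a quantity which depends only on $d$ and tends to $0$ as $d\to\infty$.

By Northcott's theorem, only finitely many points of degree at most $D$ over $F$ have $\chgt\leq 1$. Together with Proposition \ref{P:Heights}(c), this shows that $\chgt$ has a positive lower bound on the non-torsion points of degree at most $D$. Hence $u$ is torsion once $d$ is large.
\end{proof}

Taking $\phi'=\phi$, we obtain an exact criterion for the asymptotic Fermat theorem.

\begin{corollary}\label{C:Criterion}
For a Drinfeld $A$-module $\phi$ over a global function field $F$, the following are equivalent.
\begin{enumerate}
\item[(a)] For all but finitely many $a\in A$, every $u\in F$ with $\phi_a(u)\in F^p$ is torsion.
\item[(b)] Not all coefficients of $\phi$ lie in $F^p$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{T:General} shows that (b) implies (a). If (b) fails, then $\phi_a(F^p)\subset F^p$ for every $a$. The field $F^p$ contains non-torsion points, because torsion points have bounded height.
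\end{proof}

For $\infty$ of arbitrary degree, the sign-normalized modules are defined over the narrow Hilbert class field $H^+$, which is a finite abelian extension of $K$. Each $\rho_\fa$ is again an isogeny over $H^+$ from $\rho$ to a Galois conjugate (see \cite[Ch.~7]{Goss}).

\begin{corollary}\label{C:Hayes}
Let $q$, $X$ and $\infty$ be arbitrary, and let $D\geq 1$. For all but finitely many ideals $\fa$, every solution of \eqref{Fermatp} in a separable extension of $H^+$ of degree at most $D$ has either $y=0$ or $x/y$ torsion.
\end{corollary}

\begin{proof}
An element $t\in A\setminus K^p$ is not a $p$th power in $H^+$, and it is the constant coefficient of $\rho'_t$ for every conjugate $\rho'$. We apply Theorem \ref{T:General} to each of the finitely many pairs $(\rho,\rho')$.
\end{proof}

\begin{remark}
Separability cannot be dropped from Theorem \ref{T:General}. If $L=F^{1/p}$, then $\psi(u)\in L^p$ for every $u\in F$.
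\end{remark}

\section{Examples}\label{S:Examples}

\begin{example}
If $d=1$, then $\rho_\fa=r_0+\tau$. For any $c\in H$, the element $u=c^q/r_0$ satisfies $\rho_\fa(u)=(u+c)^q$. So \eqref{Fermat} has infinitely many solutions with $y=1$ and $xz\neq 0$, and the condition $d\geq 2$ in Theorem \ref{T:Sharp} is necessary.
\end{example}

\begin{example}
Let $q\geq 4$ be even, let $\rho=C$ be the Carlitz module, and let $a=\theta^2+\theta$. Then
\[
C_a=\theta^2+\theta+(\theta^q+\theta+1)\tau+\tau^2,\qquad C_a(1)=(\theta^{q/2}+\theta)^2.
\]
Thus $(1,1,\theta^{q/2}+\theta)$ solves \eqref{Fermatp}, and the parity condition in Theorem \ref{T:Sharp}(b) is necessary.
\end{example}

\begin{example}
Let $X$ be an elliptic curve. If $q\geq 19$, then Theorem \ref{T:Sharp} applies, and \eqref{Fermat} has no solution in $H$ with $xy\neq 0$ for any $d\geq 2$. If $q\geq 5$, then $\kappa<4$, and a solution of \eqref{Fermatp} in $H$ with $xy\neq 0$ forces $q^{d-2}\leq 2d+12$. So there is none for $d\geq 4$.
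\end{example}

\begin{example}
Let $q=4$, and let $X$ be the curve $y^2+y=t^3+c$ with $c^2+c+1=0$, so that $g=h=1$. Its sign-normalized module is given by
\[
\rho_t=t+(t^8+t^2)\tau+\tau^2
\]
(see \cite{Hayes79} and \cite{Thakur93}). Here $\pd\rho_t=1$, so $j=2$, and the exception in Proposition \ref{P:j} does occur. For every $b\in K$ the element $\rho_t(tb^2)$ is a square, so \eqref{Fermatp} has infinitely many solutions for the ideal $(t)$ of degree $2$. On the other hand $\kappa=5$, and the inequality of Theorem \ref{T:Explicit} for $L=K$ reads $4^{d-3}\leq 2d+14$. Hence there is no solution in $K$ with $xy\neq 0$ when $d\geq 6$.
\end{example}

\end{document}
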